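\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qv}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{A short derivation of the critical dynamical fluctuations
of a reaction-diffusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

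\begin{document}
\maketitle

\begin{abstract}
Dagallier and Landim proved that, at the critical point of a
one-dimensional Glauber + Kawasaki dynamics, the rescaled magnetisation
converges to a diffusion with cubic drift. They require either that the
reaction be weak or that a conjectured log-Sobolev inequality hold. We
give a short and elementary proof which needs neither condition and
yields convergence in the Skorohod topology. We also recover the
Gaussian limit of the fast modes, for every strength of the reaction.

The proof replaces each local function by its conditional expectation
given the configuration a short time earlier. Spin flips are negligible
over this delay, so the conditional expectation can be computed with at
most six exclusion particles. The fast modes are then controlled by the
monotonicity of the cubic reaction term.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

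\section{Introduction}

This article is concerned with the dynamics of a particle system at a
critical point. There the order parameter evolves much more slowly than
the other observables, and its fluctuations are not Gaussian. To find
its effective equation, one must express local functions of the
configuration in terms of the order parameter, accurately and over very
long times. With mean-field or Kac interactions the rates depend only on
large-scale averages, so the equations are nearly closed from the start,
and non-linear limits have been obtained in many cases
\cite{Dawson,BPRS,MW}. With short-range interactions, closing the
equations is the main obstacle.

A convenient short-range model is the Glauber + Kawasaki dynamics of De
Masi, Ferrari and Lebowitz \cite{DFL}. Spins on a ring of $n$ sites are
exchanged at rate $n^2$ and flipped at a rate of order one, and the
macroscopic profile solves a reaction-diffusion equation. Dagallier and
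Landim \cite{DL} considered the case in which the potential of this
equation has a quartic minimum. They showed that the total magnetisation
is of order $n^{3/4}$, evolves on times of order $\sqrt n$, and
converges to the solution of a stochastic differential equation with
cubic drift, while the other modes stay Gaussian.

Their proof refines the relative entropy method of Jara and Menezes
\cite{JM}. It uses two non-product reference measures, log-Sobolev
inequalities at fixed magnetisation, concentration bounds for
polynomials and dynamical large deviations. The result is unconditional
when the strength $a$ of the reaction is small. For general $a$ it rests
on a log-Sobolev inequality which is left as a conjecture. Cardoso,
Landim and Tsunoda \cite{CLT} have since built on it to describe the
stationary fluctuations, again for small $a$. We are not aware of
another proof of the dynamical result.

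\medskip

Here we prove both main theorems of \cite{DL}, for all $a>0$ and without
the log-Sobolev assumption. No result of \cite{DL} is used. The only
outside inputs are textbook facts on martingales and on the simple
random walk, and the entropy inequality, applied once at time zero.

The argument is built on the delay $\tau=n^{-4/5}$. The drift of the
magnetisation has to be known up to an error $o(n^{-3/4})$. A given spin
flips during a time $\tau$ with probability $O(\tau)$, so flips can be
ignored over the delay. In the same time the exchanges mix the spins
over a distance $n^{3/5}$. A product of spins therefore has conditional
expectation close to the corresponding product of local averages, and
there is an exact formula for the error. This error is about $n^{-3/5}$,
which is too large. For the cubic term in the drift, however, it is an
\emph{odd} polynomial in the spins, and applying the same estimate to it
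once more gains a factor of the local magnetisation. It remains to see
that the local averages are close to the global one. This follows from
the energy estimate for $\partial_t\rho=\Delta\rho-b\rho^3$, in which
the cubic term has a good sign however large $b$ is.

Each of these tools has a history. The formula comparing exclusion with
independent walks is classical \cite[Chapter VIII.1]{Liggett}. It
underlies the theory of $v$-functions, see \cite{DP,DPTV}, of which we
need only the first step. Duality was already the method of \cite{DFL},
and Calderoni, Pellegrinotti, Presutti and Vares \cite{CPPV} used
correlation estimates to reach times of order $\sqrt n$ for a potential
with a quartic maximum. Identifying a drift by conditioning a short time
back and switching off the perturbation is the approach of Cox and
Perkins \cite{CP} to perturbations of the voter model. Our treatment of
the odd error is a form of the perturbed test function method
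\cite{PSV}, and we subtract the noise before the energy estimate as in
Da Prato and Debussche \cite{DD}. The scalings and the limits are those
of \cite{DL}, as is the use of Duhamel's formula for the fast modes.

\medskip

Section~\ref{sec_model} contains the model, the results and the
replacement estimate which closes the equation for the magnetisation.
The conditional expectations over the delay are computed in
Section~\ref{sec_local}, and a priori bounds are derived from them in
Section~\ref{sec_apriori}. The magnetisation is treated in
Section~\ref{sec_magn} and the fast modes in Section~\ref{sec_fast}.
Appendix~\ref{app} records the standard estimates that we use.

\section{Model and results}\label{sec_model}

\subsection{The Glauber + Kawasaki dynamics}

Let $\T=\R/\Z$, $\T_n=\Z/n\Z$ and $\Omega_n=\{-1,1\}^{\T_n}$. We work
with spins $\sigma\in\Omega_n$; the occupation variables of \cite{DL}
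are $\eta_i=(1+\sigma_i)/2$. Write $\sigma^{i,i+1}$ for $\sigma$ with
the spins at $i$ and $i+1$ exchanged, and $\sigma^i$ for $\sigma$ with
the spin at $i$ flipped. Fix $a>0$, $\theta\in\R$, and set
\[
c_i(\sigma)=1-\gamma\,\sigma_i(\sigma_{i-1}+\sigma_{i+1})
+\gamma^2\sigma_{i-1}\sigma_{i+1},
\qquad \gamma=\frac12\Big(1-\frac{\theta}{\sqrt n}\Big).
\]
Throughout, $n$ is large. In particular $1/4\le\gamma\le3/4$, so that
$0<c_i\le4$. Let $(\sigma(t))_{t\ge0}$ be the Markov chain with
generator $L_n=n^2L^{\rm ex}_n+aL^G_n$, where
\[
L_n^{\rm ex}F(\sigma)=\sum_{i\in\T_n}\big[F(\sigma^{i,i+1})-F(\sigma)\big],
\qquad
L_n^{G}F(\sigma)=\sum_{i\in\T_n}c_i(\sigma)\big[F(\sigma^{i})-F(\sigma)\big].
\]
Its initial law is denoted by $\mu_n$ and the corresponding expectation
by $\E$. For $H\in C^\infty(\T)$, define the fluctuation field, the
rescaled magnetisation and the field with Gaussian scaling by
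\[
\mathtt Y^n_t(H)=\frac1{2n^{3/4}}\sum_{i\in\T_n}H(i/n)\,\sigma_i(t\sqrt n),
\qquad \cY^n_t=\mathtt Y^n_t(1),
\qquad y^n_t(H)=n^{1/4}\,\mathtt Y^n_t(H).
\]

\subsection{Results}

Let $\nu^n_{1/2}$ be the uniform measure on $\Omega_n$. We assume in the
whole article that the relative entropy of the initial law satisfies
\begin{equation}\label{eq_entropy}
H_n(\mu_n\,|\,\nu^n_{1/2})
:=\sum_{\sigma}\mu_n(\sigma)\log\frac{\mu_n(\sigma)}{\nu^n_{1/2}(\sigma)}
=O(n^{3/5}).
\end{equation}
For a probability measure $\alpha$ on $\R$, let $\mathbb Q_\alpha$ be
the law of the solution of
\begin{equation}\label{eq_SDE}
d\cY_t=-2a\,(\theta\,\cY_t+\cY_t^3)\,dt+\sqrt a\,dB_t,
\end{equation}
where $\cY_0$ has law $\alpha$ and is independent of the standard
Brownian motion $B$.

\begin{theorem}\label{thm_main}
Let $a>0$, $\theta\in\R$ and $T>0$. Assume \eqref{eq_entropy}, and that
the law of $\cY^n_0$ converges weakly to $\alpha$.
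\begin{itemize}
\item[(i)] (Projection on the magnetisation). For every $H\in C^\infty(\T)$,
\[
\lim_{n\to\infty}\E\Big[\int_0^T\Big|\,\mathtt Y^n_t(H)
-\cY^n_t\int_\T H(x)\,dx\,\Big|\,dt\Big]=0 .
\]
\item[(ii)] (Limit dynamics). The law of $(\cY^n_t)_{t\in[0,T]}$
converges weakly to $\mathbb Q_\alpha$ on the Skorohod space
$\cD([0,T],\R)$, and hence on $\mathbb L^p([0,T],\R)$ for all
$p\in[1,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains both items of \cite[Theorem 2.3]{DL}. There the entropy is
assumed to be $O(\sqrt n)$, the convergence is in $\mathbb L^p$ for
$1<p<4/3$, and either $a$ is small or the log-Sobolev inequality is
assumed. We do not prove that inequality, nor the entropy bounds of
\cite{DL} at positive times; the argument does without them.
\end{remark}

The second theorem describes the other modes. We write $(\cdot,\cdot)$
for the scalar product of $\mathbb L^2(\T)$.

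\begin{theorem}\label{thm_fast}
Let $a>0$, $\theta\in\R$ and assume \eqref{eq_entropy}. The variables
$y^n_t(H)$, indexed by $t>0$ and by smooth $H$ with $\int_\T H=0$,
converge in finite-dimensional distributions to a centred Gaussian field
$y$ with
\[
\E\big[y_t(H)\,y_s(G)\big]=\mathbf 1_{t=s}
\Big\{\frac14(H,G)+\frac a2\big(H,(-\partial_x^2)^{-1}G\big)\Big\}.
\]
\end{theorem}

\subsection{Closing equations: a short delay}

\paragraph{Notation.}
Constants $C$ and terms $O(\cdot)$ may depend on $a,\theta,T$, the test
functions and the constant in \eqref{eq_entropy}. They are uniform in
$n$, in time and in the configuration. We write $x\lesssim y$ for
$x\le C(\log n)^Cy$. The following scales are fixed once and for all:
\[
\tau=n^{-4/5},\qquad \ell=n\sqrt\tau=n^{3/5},\qquad
\epsilon=\frac{\log n}{\ell},\qquad t_*=3\log n .
\]

For $f,f'\colon\T_n\to\R$, put $\av f=n^{-1}\sum_if_i$,
$\av{f,f'}=\av{ff'}$ and $\|f\|_p=\av{|f|^p}^{1/p}$. For $A\subset\T_n$,
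put $f_A=\prod_{i\in A}f_i$. Let
\[
(\nabla f)_i=n(f_{i+1}-f_i),\qquad
(\Delta f)_i=n^2(f_{i+1}+f_{i-1}-2f_i),\qquad P_t=e^{t\Delta},
\]
and let $p_t(i-j)$ be the kernel of $P_t$. The eigenvalues of $-\Delta$
are $4n^2\sin^2(\pi k/n)\ge16k^2$ for $-n/2<k\le n/2$. Thus, for $f$
with $\av f=0$,
\begin{equation}\label{eq_gap}
\|f\|_\infty\le\|\nabla f\|_2\le\|\Delta f\|_2,\qquad
\|P_tf\|_2\le e^{-t}\|f\|_2,\qquad
\int_0^\infty\|\nabla P_tf\|_2^2\,dt=\frac12\|f\|_2^2 .
\end{equation}

Let $Q_t=e^{tL_n}$ be the semigroup of the chain. For a function $F$ on
$\Omega_n$ we write $F(t)$ for $F(\sigma(t))$. The functions that matter
are the magnetisation, the smoothed profile, its non-constant part and
the cubic term:
\[
m=\av\sigma,\qquad u=P_\tau\sigma,\qquad v=u-m,\qquad
W=\frac1n\sum_{i\in\T_n}\sigma_{i-1}\sigma_i\sigma_{i+1}.
\]
Note that $|u_i|\le1$ and $\av v=0$.

\paragraph{Duhamel's formula.}
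One has $L_n\sigma_i=(\Delta\sigma)_i+g_i$, with
\[
g_i=-2a\,\sigma_ic_i
=2a\gamma(\sigma_{i-1}+\sigma_{i+1})-2a\sigma_i
-b\,\sigma_{i-1}\sigma_i\sigma_{i+1},\qquad b=2a\gamma^2 .
\]
In particular,
\begin{equation}\label{eq_Lm}
L_nm=\av g=-\lambda m-bW,\qquad
\lambda=2a(1-2\gamma)=\frac{2a\theta}{\sqrt n}.
\end{equation}
Let $0\le t_0\le t_1$, $h\colon\T_n\to\R$ and $h^s=P_{t_1-s}h$. For
$t\in[t_0,t_1]$, Dynkin's formula gives
\begin{equation}\label{eq_Duhamel}
\av{h^t,\sigma(t)}=\av{h^{t_0},\sigma(t_0)}
+\int_{t_0}^t\av{h^s,g(s)}\,ds+M_t .
\end{equation}
Here $M$ is a martingale with jumps at most $4\|h\|_\infty/n$ and
predictable bracket
\begin{equation}\label{eq_bracket}
\qv M_t=\frac1{n^2}\int_{t_0}^t\sum_{i\in\T_n}
\Big\{2(\nabla h^s)_i^2\,\big[1-\sigma_i(s)\sigma_{i+1}(s)\big]
+4a\,(h^s_i)^2\,c_i(s)\Big\}\,ds .
\end{equation}

\paragraph{The replacement estimate.}
Since $\cY^n_t=\frac12n^{1/4}m(t\sqrt n)$, closing \eqref{eq_Lm} means
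replacing $W$ by $m^3$ with an accumulated error $o(n^{-1/4})$. This is
the main estimate of the article.

\begin{proposition}\label{prop_replacement}
For every $T>0$,
\[
\E\Big[\sup_{t\le T\sqrt n}\Big|\int_0^t\big\{W(s)-m(s)^3\big\}\,ds\Big|\Big]
\lesssim n^{-3/10}.
\]
\end{proposition}

Two requirements explain the choice of $\tau$. Ignoring flips costs
$\tau$ in the drift, and this must be small compared with $n^{-3/4}$.
The profile $u$ has local fluctuations of size $\ell^{-1/2}$, and these
must be small compared with the size $n^{-1/4}$ of $m$.

\section{Local functions after a short time}\label{sec_local}

In this section we compute $Q_\tau$ on products of spins, and then bound
the cost of replacing a function $F$ by $Q_\tau F$ in a time integral.
The initial law plays no role.

\subsection{Factorisation}

\begin{proposition}\label{prop_factor}
For $A\subset\T_n$ with $|A|\le6$,
\[
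Q_\tau\sigma_A=u_A+R_A+O(\tau),\qquad
R_A=\sum_B\kappa(A,B)\,\sigma_B,\qquad
\sum_B|\kappa(A,B)|\le C\epsilon .
\]
The coefficients satisfy $\kappa(A+i,B+i)=\kappa(A,B)$, and they vanish
unless $|A|-|B|$ is even and non-negative. In particular
$Q_\tau\sigma_A=u_A+O(\epsilon)$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing the flips.}
Let $S_t=\exp(tn^2L^{\rm ex}_n)$. Let $(A_t)$ be the exclusion process
on subsets of $\T_n$ started from $A$, with expectation $\mathbf E_A$
and generator
\[
\cK\phi(B)=n^2\sum_{j\in B}\ \sum_{k=j\pm1,\ k\notin B}
\big[\phi\big((B\setminus\{j\})\cup\{k\}\big)-\phi(B)\big].
\]
Applying $n^2L^{\rm ex}_n$ to $\sigma_B$ in the variable $\sigma$ is the
same as applying $\cK$ in the variable $B$. Hence
$S_t\sigma_A=\mathbf E_A[\sigma_{A_t}]$. As $|L^G_n\sigma_B|\le8|B|$,
\[
Q_\tau\sigma_A-S_\tau\sigma_A
=a\int_0^\tau Q_{\tau-s}L^G_nS_s\sigma_A\,ds=O(\tau).
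\]

\emph{Step 2: comparison with independent walks.}
Fix $\sigma$ and put $q^r=P_r\sigma$. Then
\[
\partial_rq^r_B=n^2\sum_{j\in B}\sum_{k=j\pm1}(q^r_k-q^r_j)\,q^r_{B\setminus\{j\}}.
\]
The terms with $k\notin B$ add up to $\cK q^r_B$. Grouping the others in
pairs gives
\[
(\partial_r-\cK)\,q^r_B=n^2\sum_{i:\{i,i+1\}\subset B}
(q^r_{i+1}-q^r_i)^2\,q^r_{B\setminus\{i,i+1\}} .
\]
The function $s\mapsto\mathbf E_A[q^{\tau-s}_{A_s}]$ equals $u_A$ at
$s=0$ and $S_\tau\sigma_A$ at $s=\tau$. Integrating its derivative, we
get $S_\tau\sigma_A=u_A+R_A$ with
\begin{equation}\label{eq_RA}
R_A=-n^2\int_0^\tau\mathbf E_A\Big[\sum_{i:\{i,i+1\}\subset A_s}
(q^{\tau-s}_{i+1}-q^{\tau-s}_i)^2\,
q^{\tau-s}_{A_s\setminus\{i,i+1\}}\Big]\,ds .
\end{equation}

\emph{Step 3: the coefficients.}
Each summand in \eqref{eq_RA} is a product of $|A|$ linear forms in
$\sigma$. Since $\sigma_j^2=1$, it is a combination of monomials
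$\sigma_B$ with $|A|-|B|$ even and non-negative. Translation invariance
is clear from \eqref{eq_RA}.

Call \emph{weight} of a polynomial $\sum_B\kappa_B\sigma_B$ the sum
$\sum_B|\kappa_B|$. The weight of a product is at most the product of
the weights. Put $\ell_r=1+n\sqrt r$. The form $q^r_j$ has weight $1$.
By Lemma~\ref{lem_walk}, the form $q^r_{i+1}-q^r_i$ has weight at most
$C/\ell_r$, and the expected number of terms in the sum in \eqref{eq_RA}
is at most $C/\ell_s$. Splitting the integral at $\tau/2$, we find that
the weight of $R_A$ is at most
\[
Cn^2\int_0^\tau\frac{ds}{\ell_s\,\ell_{\tau-s}^2}
\le\frac{C}{\ell^2}\int_0^\tau\frac{n\,ds}{\sqrt s}
+\frac C\ell\int_0^\tau\frac{n^2\,dr}{1+n^2r}\le C\epsilon .\qedhere
\]
\end{proof}

We use the proposition through the following three consequences. Let
\[
V=\frac1n\sum_{i\in\T_n}u_{i-1}u_iu_{i+1},\qquad
R=\frac1n\sum_{i\in\T_n}R_{\{i-1,i,i+1\}} .
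\]

\begin{corollary}\label{cor_factor}
The following bounds hold for every configuration.
\begin{itemize}
\item[(i)] $Q_\tau g_i=-\lambda u_i-bu_i^3+O(\epsilon)$.
\item[(ii)] $Q_\tau W=V+R+O(\tau)$, where
\[
|V-m^3|\le3|m|\,\|v\|_4^2+\|v\|_4^3,\qquad |R|\le C\epsilon,\qquad
|Q_\tau R|\le C\epsilon\,(\|u\|_2+\epsilon).
\]
\item[(iii)] If $\emptyset\ne A\subset\{-1,0,1\}$, $h\colon\T_n\to\R$
and $F=n^{-1}\sum_ih_i\,\sigma_{A+i}$, then
\[
Q_\tau(F^2)\le C\|h\|_\infty^2\,(\|u\|_2^2+\epsilon).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Item (i) holds because $|u_{i+1}-u_i|\le C/\ell$ by
Lemma~\ref{lem_walk}. For the other items, note that $|u_j|\le1$ and the
Cauchy--Schwarz inequality give, for $1\le|B|\le6$,
\begin{equation}\label{eq_monomial}
\frac1n\sum_i|Q_\tau\sigma_{B+i}|\le\frac1n\sum_i|u_{B+i}|+C\epsilon
\le\|u\|_2^{\min(|B|,2)}+C\epsilon .
\end{equation}

In (ii), the bound on $V-m^3$ follows by expanding $u=m+v$, using
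$\av v=0$ and H\"older's inequality. Next,
$R=\sum_B\kappa(\{-1,0,1\},B)\,n^{-1}\sum_i\sigma_{B+i}$. Only sets with
$|B|\in\{1,3\}$ occur, so \eqref{eq_monomial} gives the bound on
$Q_\tau R$.

In (iii), $F^2=n^{-2}\sum_{k,i}h_ih_{i+k}\,\sigma_{B_k+i}$, where $B_k$
is the symmetric difference of $A$ and $A+k$. The term $k=0$ is at most
$\|h\|_\infty^2/n$. For $k\ne0$ one has $|B_k|\in\{2,4,6\}$, and
\eqref{eq_monomial} applies.
\end{proof}

\subsection{The cost of the delay}

\begin{lemma}\label{lem_delay}
Let $(F_s)_{s\ge0}$ be functions on $\Omega_n$, measurable in $s$ and
bounded by a constant $K$. Put
$D_s=F_s(\sigma(s+\tau))-(Q_\tau F_s)(\sigma(s))$. For every $t\ge0$,
\begin{align}
\E\Big[\sup_{t'\le t}\Big(\int_0^{t'}D_s\,ds\Big)^2\Big]
&\le4\tau\int_0^t\E\big[F_s(\sigma(s+\tau))^2\big]\,ds,\label{eq_delay2}\\
\E\Big[\Big(\int_0^tD_s\,ds\Big)^4\Big]
&\le CK^4\tau^2(t+\tau)^2.\label{eq_delay4}
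\end{align}
\end{lemma}

\begin{proof}
Write
\[
\int_0^{t'}D_s\,ds=\int_0^\tau\sum_{k\ge0:\ r+k\tau\le t'}D_{r+k\tau}\,dr .
\]
For each $r$, the $D_{r+k\tau}$ are martingale differences by the Markov
property, and $\E[D_s^2]\le\E[F_s(\sigma(s+\tau))^2]$. The
Cauchy--Schwarz inequality in $r$ and Doob's inequality give
\eqref{eq_delay2}. The sum has at most $1+t/\tau$ terms, so by
\eqref{eq_BDG} its $\mathbb L^4$ norm is at most $CK(1+t/\tau)^{1/2}$.
Minkowski's inequality in $r$ gives \eqref{eq_delay4}.
\end{proof}

\section{A priori estimates}\label{sec_apriori}

We now show that the profile $u$ is small, and that it is nearly flat
after time $t_*$.

\begin{proposition}\label{prop_apriori}
One has
\begin{align}
\E\big[\|v(t)\|_4^4\big]&\lesssim n^{-6/5}\qquad\text{for all }t\ge t_*,
\label{eq_flat}\\
\E\big[m(t)^2\big]\le\E\big[\|u(t)\|_2^2\big]&\lesssim n^{-2/5}
\qquad\text{for all }t\ge0.\label{eq_small}
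\end{align}
\end{proposition}

Together with Corollary~\ref{cor_factor}(iii) and the Markov property,
\eqref{eq_small} yields
\begin{equation}\label{eq_averages}
\E\Big[\Big(\frac1n\sum_{i}h_i\,\sigma_{A+i}(t)\Big)^2\Big]
\lesssim\|h\|_\infty^2\,n^{-2/5},
\qquad t\ge\tau,\quad\emptyset\ne A\subset\{-1,0,1\}.
\end{equation}

The proof of the proposition takes four steps. The constants in the
first two do not depend on the initial law.

\subsection*{Step 1: An approximate equation for the profile}

Define $\rho$ and $z$ by
\[
\rho(t)=P_tu(0)-b\int_0^tP_{t-s}\big[u(s)^3\big]\,ds,\qquad z=u-\rho .
\]
We claim that
\begin{equation}\label{eq_z}
\E\big[z_i(t)^4\big]\lesssim\ell^{-2},\qquad i\in\T_n,\quad t\le t_* .
\end{equation}
Apply \eqref{eq_Duhamel} on $[0,t]$ with $h=np_\tau(\cdot-i)$:
\[
u_i(t)=(P_tu(0))_i+\int_0^t\big(P_{t+\tau-s}\,g(s)\big)_i\,ds+M_t .
\]
By Lemma~\ref{lem_walk}, $\|h\|_2^2\le\|h\|_\infty\le Cn/\ell$. The
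jumps of $M$ are therefore at most $C/\ell$. By \eqref{eq_bracket} and
\eqref{eq_gap}, $\qv M_t\le C(1+t)\|h\|_2^2/n\le C(1+t)/\ell$. Hence
$\E[M_t^4]\lesssim\ell^{-2}$ by \eqref{eq_BDG}.

Since $g$ is bounded, a shift of the time variable turns the integral
into
\[
\int_0^t\big(P_{t-s}\,g(s+\tau)\big)_i\,ds+O(\tau).
\]
By \eqref{eq_delay4} with $F_s=(P_{t-s}g)_i$, we may replace $g(s+\tau)$
by $(Q_\tau g)(s)$ at a cost $\lesssim\tau^{1/2}$ in $\mathbb L^4$. By
Corollary~\ref{cor_factor}(i),
$(Q_\tau g)(s)=-bu(s)^3+O(\epsilon+n^{-1/2})$. Each of $\tau^{1/2}$,
$\epsilon$ and $n^{-1/2}$ is smaller than $\ell^{-1/2}=n^{-3/10}$, and
\eqref{eq_z} follows.

\subsection*{Step 2: Energy estimate}

Let $\psi(x)=x^3$ for $|x|\le1$ and $\psi(x)=\operatorname{sign}(x)$
otherwise. This function is odd, non-decreasing and $3$-Lipschitz. As
$u^3=\psi(u)$, for almost every $t$ we have
\begin{equation}\label{eq_rho}
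\partial_t\rho=\Delta\rho-b\,\psi(\rho)+f,\qquad
f=b\,[\psi(\rho)-\psi(u)],\qquad |f|\le3b\,|z| .
\end{equation}
Monotonicity of $\psi$ gives
$\av{\Delta\rho,\psi(\rho)}=-\av{\nabla\rho,\nabla\psi(\rho)}\le0$.
Therefore, by \eqref{eq_gap},
\[
\frac d{dt}\|\nabla\rho\|_2^2
\le-2\|\Delta\rho\|_2^2-2\av{\Delta\rho,f}
\le-\|\nabla\rho\|_2^2+\|f\|_2^2 .
\]
Since $\|\nabla\rho(0)\|_2\le2n$ and $e^{-t_*}=n^{-3}$,
\[
\|\nabla\rho(t_*)\|_2^2\le\frac4n+9b^2\int_0^{t_*}\|z(s)\|_2^2\,ds .
\]
Now $v=(\rho-\av\rho)+(z-\av z)$, so
$\|v\|_4\le\|\nabla\rho\|_2+2\|z\|_4$. From \eqref{eq_z} we get
$\E[\|v(t_*)\|_4^4]\lesssim\ell^{-2}=n^{-6/5}$. This holds for every
initial law, so the Markov property at time $t-t_*$ proves
\eqref{eq_flat}.

\subsection*{Step 3: The initial layer}

Let $G$ be a standard Gaussian vector in $\R^n$, and let $|\cdot|$ be
the Euclidean norm, so that $n\|u\|_2^2=|P_\tau\sigma|^2$. Using
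$\cosh x\le e^{x^2/2}$,
\begin{align*}
E_{\nu^n_{1/2}}\big[e^{|P_\tau\sigma|^2/4}\big]
=E_GE_{\nu^n_{1/2}}\big[e^{\sigma\cdot P_\tau G/\sqrt2}\big]
&\le E_G\big[e^{|P_\tau G|^2/4}\big]\\
&=\det\big(I-\tfrac12P_{2\tau}\big)^{-1/2}
\le e^{\frac12\operatorname{Tr}P_{2\tau}} .
\end{align*}
The last step uses that the eigenvalues of $P_{2\tau}$ lie in $[0,1]$.
Moreover $\operatorname{Tr}P_{2\tau}=np_{2\tau}(0)\le Cn/\ell$. The
entropy inequality $E_\mu[F]\le H_n(\mu|\nu)+\log E_\nu[e^F]$ and
\eqref{eq_entropy} give
\[
\E\big[\|u(0)\|_2^2\big]\le\frac4n\,H_n(\mu_n\,|\,\nu^n_{1/2})+\frac C\ell
\le Cn^{-2/5}.
\]
Pair \eqref{eq_rho} with $\rho$. As $\rho\,\psi(\rho)\ge0$, we find
$\frac12\frac d{dt}\|\rho\|_2^2\le\|\rho\|_2\|f\|_2$, whence
\[
\|u(t)\|_2\le\|u(0)\|_2+3b\int_0^t\|z(s)\|_2\,ds+\|z(t)\|_2 .
\]
With \eqref{eq_z}, this proves \eqref{eq_small} for $t\le t_*$.

\subsection*{Step 4: The magnetisation at later times}

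Since $\|u\|_2^2=m^2+\|v\|_2^2$, in view of \eqref{eq_flat} it remains
to bound $\phi(t)=\E[m(t)^2]$ for $t\ge t_*$. Only flips change $m$.
They occur at total rate at most $4an$, and each changes $m$ by $2/n$.
So, from any initial configuration,
\begin{equation}\label{eq_m_slow}
\E\big[|m(s)-m(0)|\big]\le8a\tau,\qquad s\le\tau .
\end{equation}
By \eqref{eq_Lm}, $L_nm^2=-2\lambda m^2-2b\,mW+O(1/n)$. We apply
$Q_\tau$ and use in turn \eqref{eq_m_slow},
Corollary~\ref{cor_factor}(ii) and Young's inequality:
\begin{align*}
Q_\tau L_nm^2&=-2\lambda m^2-2b\,m\,Q_\tau W+O(\tau)\\
&\le-2b\,m^4+C\big(n^{-1/2}m^2+m^2\|v\|_4^2+|m|\,\|v\|_4^3
+\epsilon|m|+\tau\big)\\
&\le-b\,m^4+C\big(\|v\|_4^4+\epsilon^{4/3}+\tau\big).
\end{align*}
The expectation of the left-hand side at time $t$ is $\phi'(t+\tau)$.
Also $|\phi(t+s)-\phi(t)|\le C\tau$ for $s\le\tau$, by
\eqref{eq_m_slow}. Jensen's inequality and \eqref{eq_flat} thus give
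\[
\phi'\le-b\,\phi^2+\delta_n\quad\text{on }[t_*+\tau,\infty),
\qquad\text{for some }0<\delta_n\lesssim n^{-4/5}.
\]
On this interval $\phi$ decreases whenever it exceeds
$(\delta_n/b)^{1/2}\lesssim n^{-2/5}$. On $[t_*,t_*+\tau]$ we have
$\phi\le\phi(t_*)+C\tau\lesssim n^{-2/5}$ by Step~3. This completes the
proof of Proposition~\ref{prop_apriori}.\qed

\section{Proof of Theorem~\ref{thm_main}}\label{sec_magn}

\subsection{Replacement of the cubic term}

\begin{proof}[Proof of Proposition~\ref{prop_replacement}]
We apply the delay to $F=W+R$ instead of $W$. By
Corollary~\ref{cor_factor}(ii), $Q_\tau F=V+R+Q_\tau R+O(\tau)$. The
term $R$ cancels in $F-Q_\tau F$, and
\begin{equation}\label{eq_decomposition}
W-m^3=(F-Q_\tau F)+(V-m^3)+Q_\tau R+O(\tau).
\end{equation}

Consider the first term. With $D_s=F(s+\tau)-(Q_\tau F)(s)$,
\[
\int_0^t(F-Q_\tau F)(s)\,ds=\int_0^tD_s\,ds+O(\tau).
\]
By \eqref{eq_averages} and $|R|\le C\epsilon$, we have
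$\E[F(s+\tau)^2]\lesssim n^{-2/5}$. By \eqref{eq_delay2}, the expected
supremum of the absolute value of this integral over $t\le T\sqrt n$ is
$\lesssim(\tau\sqrt n\,n^{-2/5})^{1/2}=n^{-7/20}$.

The other terms are bounded at each fixed time. By
Corollary~\ref{cor_factor}(ii), Proposition~\ref{prop_apriori} and the
Cauchy--Schwarz inequality,
\begin{align*}
\E\big[|Q_\tau R|(s)\big]&\lesssim\epsilon\,n^{-1/5}\lesssim n^{-4/5},
&&s\ge0,\\
\E\big[|V-m^3|(s)\big]&\lesssim n^{-1/5}n^{-3/5}+n^{-9/10}\lesssim n^{-4/5},
&&s\ge t_* .
\end{align*}
For $s\le t_*$ we use instead $|V-m^3|\le2\|u\|_2^2$, whose expectation
is $\lesssim n^{-2/5}$. The last three terms of \eqref{eq_decomposition}
thus contribute $\lesssim\sqrt n\,n^{-4/5}+n^{-2/5}\lesssim n^{-3/10}$.
\end{proof}

\subsection{Convergence of the magnetisation: proof of (ii)}

Let $\beta(y)=2a(\theta y+y^3)$. Take $h=1$ and $t_0=0$ in
\eqref{eq_Duhamel}, and recall \eqref{eq_Lm} and
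$\cY^n_t=\frac12n^{1/4}m(t\sqrt n)$. We obtain
\begin{equation}\label{eq_Y}
\cY^n_t=X^n_t-\int_0^t\beta(\cY^n_s)\,ds,\qquad
X^n_t=\cY^n_0+N^n_t+\cE^n_t,
\end{equation}
where
\[
N^n_t=\frac{n^{1/4}}2\,M_{t\sqrt n},\qquad
\cE^n_t=\frac{n^{1/4}}2\int_0^{t\sqrt n}\Big\{\frac a2\,m(s)^3-b\,W(s)\Big\}\,ds .
\]
Since $b=a/2+O(n^{-1/2})$, Proposition~\ref{prop_replacement} and
\eqref{eq_small} give $\E[\sup_{t\le T}|\cE^n_t|]\lesssim n^{-1/20}$.

The martingale $N^n$ has jumps of size $n^{-3/4}$, and
\[
\qv{N^n}_t=\frac a{\sqrt n}\int_0^{t\sqrt n}\av{c(s)}\,ds .
\]
As $c_i-1$ is a combination of non-constant monomials,
\eqref{eq_averages} shows that $\qv{N^n}_t\to at$ in $\mathbb L^1$. By
the martingale central limit theorem (Appendix~\ref{app_mart}), $N^n$
converges in law to $\sqrt aB$. The same argument applies after
conditioning on $\{\cY^n_0\in I\}$, for any interval $I$ with
$\alpha(I)>0=\alpha(\partial I)$. Therefore $X^n$ converges in law in
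$\cD([0,T],\R)$ to $X=\cY_0+\sqrt aB$, where $\cY_0$ has law $\alpha$
and is independent of $B$.

For $x\in\cD([0,T],\R)$, consider the equation
$y_t=x_t-\int_0^t\beta(y_s)\,ds$. The difference $\zeta=y-x$ solves
$\dot\zeta=-\beta(\zeta+x)$ with $\zeta_0=0$. Since $\beta(y)$ has the
sign of $y$ when $y^2>|\theta|$, any solution satisfies
$|\zeta|\le\|x\|_\infty+|\theta|^{1/2}$. As $\beta$ is locally
Lipschitz, there is a unique solution $y=\Phi(x)$ on $[0,T]$. By
Gronwall's inequality, $\Phi$ is continuous for the uniform norm.
Skorohod convergence to a continuous path is uniform, so
$\cY^n=\Phi(X^n)$ converges in law to $\Phi(X)$. This is the solution of
\eqref{eq_SDE}. Finally, the inclusion of $\cD([0,T],\R)$ in
$\mathbb L^p([0,T],\R)$ is continuous for $p<\infty$.\qed

\subsection{Projection of the field: proof of (i)}

Given $H\in C^\infty(\T)$, define
\begin{equation}\label{eq_h}
h_i=H(i/n)-\frac1n\sum_{j\in\T_n}H(j/n),\qquad i\in\T_n .
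\end{equation}
The subtracted constant is $\int_\T H+O(1/n)$, so
\[
\mathtt Y^n_t(H)-\cY^n_t\int_\T H
=\frac{n^{1/4}}2\,\av{h,\sigma(t\sqrt n)}+O(n^{-3/4}).
\]
We have $\av h=0$ and $\|h-P_\tau h\|_\infty\le\tau\|\Delta h\|_\infty\le C\tau$.
Hence $\av{h,\sigma}=\av{h,v}+O(\tau)$. By \eqref{eq_flat}, the
displayed quantity has $\mathbb L^1$ norm
$\lesssim n^{1/4-3/10}=n^{-1/20}$ when $t\ge t_*/\sqrt n$. Earlier times
contribute at most $Cn^{1/4}t_*/\sqrt n$ to the integral. This proves
(i).\qed

\section{The fast modes}\label{sec_fast}

We prove Theorem~\ref{thm_fast}. Fix $t>0$ and a smooth $H$ with
$\int_\T H=0$, and let $h$ be given by \eqref{eq_h}. Apply
\eqref{eq_Duhamel} with $t_1=t\sqrt n$ and $t_0=t_1-t_*$. For large $n$
we have $t_0-\tau\ge t_*$. The functions $h^s$ have mean zero, and
$\|h^s\|_\infty+\|\nabla h^s\|_\infty\le C$. By \eqref{eq_gap},
$\|h^{t_0}\|_2\le Cn^{-3}$. Thus
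\begin{equation}\label{eq_fast}
y^n_t(H)=\frac{\sqrt n}2\int_{t_0}^{t_1}\av{h^s,g(s)}\,ds
+\frac{\sqrt n}2\,M_{t_1}+O(n^{-1/2}).
\end{equation}

\subsection{The drift}

Let $F_s=\av{h^{s+\tau},g}$ for $s\in[t_0-\tau,t_1-\tau]$ and $F_s=0$
otherwise. The integral in \eqref{eq_fast} is
$\int F_s(\sigma(s+\tau))\,ds$. By \eqref{eq_delay2} and
\eqref{eq_averages}, it differs from $\int(Q_\tau F_s)(\sigma(s))\,ds$
by a term of $\mathbb L^2$ norm $\lesssim(\tau n^{-2/5})^{1/2}=n^{-3/5}$.
Since $h^{s+\tau}$ has mean zero, Corollary~\ref{cor_factor}(i) gives
\begin{align*}
|Q_\tau F_s|&\le\big|\av{h^{s+\tau},\lambda v+b(u^3-m^3)}\big|+C\epsilon\\
&\le C\big(n^{-1/2}\|v\|_4+m^2\|v\|_4+\|v\|_4^3+\epsilon\big).
\end{align*}
By H\"older's inequality, $|m|\le1$ and Proposition~\ref{prop_apriori},
at times $s\ge t_*$,
\[
\E\big[m^2\|v\|_4\big]\le\E\big[m^2\big]^{3/4}\,\E\big[\|v\|_4^4\big]^{1/4}
\lesssim n^{-3/5}.
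\]
The other three terms also have expectation $\lesssim n^{-3/5}$. The
first term in \eqref{eq_fast} therefore has $\mathbb L^1$ norm
$\lesssim n^{-1/10}$.

\subsection{The martingale}

The martingale $N=\frac12\sqrt n\,M$ has jumps $O(n^{-1/2})$. By
\eqref{eq_bracket} and \eqref{eq_gap}, its bracket is bounded by a
constant. By \eqref{eq_averages}, the non-constant monomials in
\eqref{eq_bracket} contribute $\lesssim n^{-1/5}$ to it in
$\mathbb L^1$. Up to errors vanishing in $\mathbb L^1$, the bracket
$\qv N_{t_1}$ thus equals
\[
\int_0^{\infty}\Big\{\frac12\|\nabla P_sh\|_2^2+a\|P_sh\|_2^2\Big\}\,ds
=\frac14\|h\|_2^2+\frac a2\av{h,(-\Delta)^{-1}h}.
\]
The discrete Fourier coefficients of $h$ are bounded and converge to
those of $H$. The $k$-th eigenvalue of $-\Delta$ converges to
$4\pi^2k^2$ and is at least $16k^2$. By dominated convergence, the last
display tends to
\[
\Sigma(H)=\frac14(H,H)+\frac a2\big(H,(-\partial_x^2)^{-1}H\big).
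\]

Now take distinct times $t^1,\dots,t^k>0$ and smooth mean-zero functions
$H^1,\dots,H^k$. For large $n$ the windows
$[t^j\sqrt n-t_*,\,t^j\sqrt n]$ are disjoint. Up to an error vanishing
in $\mathbb L^1$, the sum $\sum_jy^n_{t^j}(H^j)$ is then the terminal
value of a single martingale. Its jumps are $O(n^{-1/2})$, and its
bracket is bounded and converges to $\sum_j\Sigma(H^j)$. By
Appendix~\ref{app_mart}, the sum converges in law to a centred Gaussian
variable with this variance. Since $y^n_t$ is linear, the
Cram\'er--Wold theorem concludes the proof of
Theorem~\ref{thm_fast}.\qed

\appendix

\section{Standard estimates}\label{app}

\subsection{Random walks}

\begin{lemma}\label{lem_walk}
Let $t\le1$ and $\ell_t=1+n\sqrt t$. Then
\[
\sum_{j\in\T_n}|p_t(j+1)-p_t(j)|\le\frac C{\ell_t},\qquad
\max_jp_t(j)\le\frac C{\ell_t}.
\]
Moreover, if $|A|\le6$, the exclusion process $(A_t)$ with generator
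$\cK$ satisfies
\[
\mathbf E_A\big[\#\{i:\{i,i+1\}\subset A_t\}\big]\le\frac C{\ell_t}.
\]
\end{lemma}

\begin{proof}
On $\Z$, the kernel of the walk is even, non-increasing in $|j|$ and at
most $C/\ell_t$. The sum of the absolute values of its increments is
twice its maximum, and periodising does not increase this sum. This
proves the first bound. The second follows from the first, since
$\min_jp_t(j)\le1/n\le2/\ell_t$.

Realise $A_t$ by stirring: labelled particles are moved by exchanging
the contents of each edge at rate $n^2$. It is enough to bound the
probability that two given particles are neighbours at time $t$. The
difference $d\in\{1,\dots,n-1\}$ of their positions jumps to adjacent
values in this set at rate $2n^2$, and between $1$ and $n-1$ at rate
$n^2$. The latter jumps do not change $\min(d,n-d)$, and the rates are
invariant under $d\mapsto n-d$. We may therefore raise their rate to
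$2n^2$ without changing the law of $\min(d,n-d)$. Then $d$ is a simple
random walk on a cycle of $n-1$ sites. The argument above shows that it
lies in $\{1,n-1\}$ with probability at most $C/\ell_t$.
\end{proof}

\subsection{Martingales}\label{app_mart}

Let $M$ be a martingale, in discrete or continuous time, started from
$0$ and with jumps at most $\delta$. If $\qv M_t\le K$ for a constant
$K$, then
\begin{equation}\label{eq_BDG}
\E[M_t^4]\le CK(K+\delta^2).
\end{equation}
Indeed, the Burkholder--Davis--Gundy inequality gives
$\E[M_t^4]\le C\,\E[[M]_t^2]$, and $[M]_t-\qv M_t$ has second moment at
most $\delta^2K$.

Next, let $M^n$ be martingales started from $0$, with jumps at most
$\delta_n\to0$. If $\qv{M^n}_t\to at$ in probability for each $t$, then
$M^n$ converges in law to $\sqrt aB$ in the Skorohod topology
\cite[Theorem VIII.3.11]{JS}.

Section~\ref{sec_fast} uses the version at a single time. Suppose that
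$M^n$ is a compensated sum of jumps, with jump rates $\nu^n_s(dx)$, and
that $\qv{M^n}_{t_n}$ is bounded by a constant and converges in
probability to a constant $\Sigma$. For $\xi\in\R$, the variable
\[
\exp\Big\{\mathrm i\xi M^n_{t_n}-\int_0^{t_n}\!\!\int
\big(e^{\mathrm i\xi x}-1-\mathrm i\xi x\big)\,\nu^n_s(dx)\,ds\Big\}
\]
is the terminal value of a bounded martingale of mean one. The double
integral equals $-\frac12\xi^2\qv{M^n}_{t_n}+O(\delta_n)$. Hence
$\E[e^{\mathrm i\xi M^n_{t_n}}]\to e^{-\xi^2\Sigma/2}$.

\end{document}
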